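\documentclass[11pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hdis}{d_\mathrm{H}}
\newcommand{\edis}{d_\mathrm{E}}

\begin{document}

\title{The Rate of Isometric Embeddings\\ of the Hamming Metric into the Edit Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the largest rate $n/N$ of a map $\Sigma^n \to \Sigma^N$ that turns Hamming distance into edit distance exactly.
As the alphabet grows, the known bounds on this rate tend to $1/3$ and $1/2$.
We show that neither is the truth.
The rate is less than $(3-\sqrt5)/2 \approx 0.382$ over every alphabet, and it is at least $5/14 - O(q^{-1/2})$, where $5/14 \approx 0.357$, over $q$ letters.
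For the binary alphabet, we lower the upper bound from $3/7$ to $1/3$, so the optimal rate depends on the alphabet.
The constant $5/14$ is exact for embeddings whose fixed letters do not repeat at short distances.
Without this restriction, the exact constant remains open.
\end{abstract}

\section{Introduction}

We ask how much a word must be lengthened so that insertions and deletions give no advantage over substitutions.
A map $\varphi \colon \Sigma^n \to \Sigma^N$ is an \emph{isometric embedding} if the edit distance between $\varphi(x)$ and $\varphi(y)$ equals the Hamming distance between $x$ and $y$ for all $x, y$.
Its \emph{rate} is $n/N$.
Such maps carry codes and hardness results from the Hamming metric to the edit metric.
Let $R_q$ be the best rate achievable for arbitrarily large $n$ when $|\Sigma| = q$.

Bhattacharya, Dey, Goldenberg, Habib, Haeupler, Karthik, and Kouck\'y~\cite{BDG26} proved that $R_q$ is positive and asked for its value.
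They showed $1/8 \leq R_2 \leq 15/32$, and the upper bound was later improved to $3/7$~\cite{Bha25}.
For general alphabets, they proved $R_q \leq 1/2 - 1/(16q)$ and obtained rates arbitrarily close to $1/3$ when $q$ is large.
These bounds leave open whether large alphabets allow rates close to $1/2$, and whether any alphabet allows a rate above $1/3$.

We answer both questions by proving
\[
  \frac{5}{14} \;\leq\; \liminf_{q \to \infty} R_q \;\leq\; \limsup_{q \to \infty} R_q \;\leq\; \frac{3-\sqrt5}{2}.
\]
This shortens the interval of possible values from length $1/6$ to less than $1/40$.
We also prove $R_2 \leq 1/3$.
We do not determine $R_q$ for any $q$, nor its limit.

First, we give upper bounds.
Every isometric embedding places the input symbols among fixed letters~\cite{BDG26}.
We align two output words with an offset and choose the inputs so that most aligned pairs agree.
With a constant offset, this fails at an input symbol that lies midway between two equal fixed letters.
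If there are few such symbols, the offsets $1$, $2$, and $3$ already give the bound $5/14$.
In general, we draw independent offsets in different parts of the word.
Then equal fixed letters help the alignment more often than they obstruct it, and averaging gives a bound for every $q$.

Next, we give a construction.
The input symbols occupy five residue classes modulo $14$, chosen so that their differences cover all residues.
At every offset, some input symbols are then forced to face each other.
A potential function turns this fact into a proof that no alignment does better than the one with offset~$1$, which can be checked directly.

Finally, we tabulate the new bounds against the earlier ones.

\subsection*{Related Work}

Embeddings of the Hamming metric into the edit metric were first used for hardness results.
Rubinstein~\cite{Rub18} gave a nearly isometric embedding of rate $\Theta(1/\log n)$.
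An isometric embedding of that rate appears in~\cite{ABCSS23}.

The constant-rate embeddings of~\cite{BDG26} rest on synchronization strings, introduced by Haeupler and Shahrasbi~\cite{HS21} and studied over small alphabets by Cheng et al.~\cite{CHLSW19}.
We use two results of~\cite{BDG26}: the structure of isometric embeddings (Lemma~\ref{lem:template}) and the existence of locally self-matching strings (Lemma~\ref{lem:self}).
The idea of taking the fixed letters from such a string is also theirs.
It is further shown in~\cite{BDG26} that the rate, measured in bits, can approach $1$ when the input and output alphabets differ.
Here the two alphabets are always equal.

Our general upper bound is an averaging argument in the spirit of the Plotkin bound.
To pass to intervals with nearly constant letter frequencies, we use a regularity argument for words of the kind introduced by Axenovich, Person, and Puzynina~\cite{APP13}.

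\section{Rate Upper Bounds}

Let $\Sigma$ be an alphabet of size $q \geq 2$, and write $[N] = \{1, \dots, N\}$.
The Hamming distance is denoted by $\hdis$.
The edit distance $\edis(x,y)$ is the least number of insertions, deletions, and substitutions that change $x$ into $y$.
For words of equal length, $\edis(x,y) \leq \hdis(x,y)$.

A \emph{template} is a word $t$ over $\Sigma \cup \{*\}$.
We call $*$ a \emph{wildcard} and reserve the term \emph{letter} for the elements of $\Sigma$.
A \emph{filling} of $t$ is obtained by replacing each wildcard with a letter.
We say $t$ is \emph{isometric} if $\edis(x,y) = \hdis(x,y)$ for all fillings $x, y$ of $t$.
The following lemma is the interleaving theorem of~\cite{BDG26}.
We include a short proof.

\begin{lemma}\label{lem:template}
An isometric embedding $\Sigma^n \to \Sigma^N$ exists if and only if there is an isometric template of length $N$ with $n$ wildcards.
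\end{lemma}
\begin{proof}
Given the template, write the input into its wildcards.
Conversely, let $\varphi$ be an isometric embedding.
Two words of equal length at edit distance $1$ differ by a substitution.
By the triangle inequality,
$\hdis(\varphi(x),\varphi(y)) \leq \hdis(x,y) = \edis(\varphi(x),\varphi(y))$.
Hence $\varphi$ preserves Hamming distance.

Fix $o \in \Sigma^n$, and let $o^{i,a}$ be $o$ with its $i$-th symbol set to $a$.
For fixed $i$, the $q$ words $\varphi(o^{i,a})$ are pairwise at Hamming distance $1$.
So they differ only in one coordinate $c(i)$, where they take the values $\tau_i(a)$ for a permutation $\tau_i$ of $\Sigma$.
For any $x$, consider $\hdis(x,o^{i,a}) = \hdis(\varphi(x),\varphi(o^{i,a}))$ as a function of $a$.
The left side has its unique minimum at $a = x_i$, and the right side at $\tau_i(a) = \varphi(x)_{c(i)}$.
Thus $\varphi(x)_{c(i)} = \tau_i(x_i)$ for all $x$, and in particular $c$ is injective.
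The coordinates $c(1), \dots, c(n)$ account for all of $\hdis(\varphi(x),\varphi(o))$, so the other coordinates are constant.
The image of $\varphi$ is therefore the set of fillings of a template with $n$ wildcards, and this template is isometric.
\end{proof}

Let $w_q(N)$ be the largest number of wildcards in an isometric template of length $N$.
Every contiguous subword of an isometric template is isometric, since two fillings of the subword can be extended identically.
Hence $w_q$ is subadditive, and
\begin{equation}
  R_q = \lim_{N \to \infty} \frac{w_q(N)}{N} = \inf_{N \geq 1} \frac{w_q(N)}{N}. \label{eq:inf}
\end{equation}

Both of our upper bounds come from one inequality.
Let $t$ be a template of length $N$, let $M \subseteq [N]$, and let $\sigma \colon M \to [N]$ be strictly increasing with $\sigma(i) > i$.
For $r \geq 0$, a \emph{link with $r$ wildcards} is a sequence $i_0, \dots, i_{r+1}$ with $i_{h+1} = \sigma(i_h)$ along which $t$ reads $a *^r b$ for some letters $a, b$.
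We call the word $a *^r b$, and the link, \emph{good} if there are letters $z_0, \dots, z_r$ with $z_0 = a$, $z_r = b$, and $z_{h-1} \neq z_h$ for $1 \leq h \leq r$.
Otherwise they are \emph{bad}.
For $q \geq 3$, the bad words are $ab$ with $a \neq b$, and $a{*}a$.
For $q = 2$, the word $a *^r b$ is bad exactly when $r$ is even and $a \neq b$, or $r$ is odd and $a = b$.

\begin{lemma}\label{lem:links}
If $t$ is isometric and has $n$ wildcards, then
\[ n \leq 2(N - |M|) + (\text{the number of bad links}). \]
\end{lemma}
\begin{proof}
The arcs $i \to \sigma(i)$ partition $[N]$ into directed paths.
We define fillings $x, y$ separately on each maximal run $i_1, \dots, i_r$ of wildcards along a path.
Choose letters $z_0, \dots, z_r$ with consecutive ones different, and set $y_{i_h} = z_{h-1}$ and $x_{i_h} = z_h$.
We ask that $z_0$ be the letter preceding the run, and that $z_r$ be the letter following it, whenever these exist.
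This is possible unless the run is the interior of a bad link.
In that case we drop the second requirement.

The fillings differ at every wildcard, so $\hdis(x,y) = n$.
Moreover, $x_i = y_{\sigma(i)}$ for all $i \in M$, except on the last arc of each bad link.
Align $x_i$ with $y_{\sigma(i)}$ for $i \in M$.
This takes $N - |M|$ deletions, $N - |M|$ insertions, and at most one substitution per bad link.
The claim follows from $\edis(x,y) = n$.
\end{proof}

We begin with constant offsets.
A wildcard at position $i$ is \emph{$s$-mirrored} if $t_{i-s}$ and $t_{i+s}$ exist and are the same letter.
Let $r_s$ be the number of $s$-mirrored wildcards.
We call a template \emph{plain} if $r_1 = r_2 = r_3 = 0$.
For example, a template is plain if no letter occurs twice within distance $6$.

\begin{theorem}\label{thm:plain}
Let $q \geq 3$, and let $t$ be an isometric template of length $N$ with $n$ wildcards.
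Then
\[ 14 n \leq 5N + 27 + 3r_1 + 2r_2 + r_3. \]
\end{theorem}
\begin{proof}
We may assume $n \geq 4$.
For $s \in \{1,2,3\}$, among the $N-s$ pairs $(t_i,t_{i+s})$, let $A_s$ consist of two letters and $B_s$ of two wildcards.
Lemma~\ref{lem:links} with $\sigma(i) = i+s$ gives
\begin{equation}
  n \leq 2s + A_s + r_s. \label{eq:shift}
\end{equation}
At least $n-s$ pairs begin with a wildcard, and at least $n-s$ end with one.
Hence $A_s \leq (N-s) - 2(n-s) + B_s$.
With $E = 3n - N$, we get
\begin{equation}
  B_s \geq E - 3s - r_s. \label{eq:pairs}
\end{equation}

A \emph{gap} is the string of letters between two consecutive wildcards.
It is \emph{short} if its length is $0$ or $1$, and \emph{long} if its length is at least $3$.
Let $n_g$ be the number of gaps of length $g$, and $n_+$ the number of long gaps.

Consider two short gaps with only gaps of length $2$, possibly none, between them.
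Take the subword from the wildcard before the first to the wildcard after the second.
If it has $m$ wildcards, it has exactly $m-3$ pairs of adjacent letters.
By (\ref{eq:shift}) for this subword and $s = 1$, some wildcard between the two short gaps is $1$-mirrored.
This has two consequences.
First, any two successive short gaps are separated by a long gap or a $1$-mirrored wildcard, so
\[ n_+ \geq n_0 + n_1 - 1 - r_1. \]
Second, a gap of length $0$ is never adjacent to a short gap, because the wildcard between them cannot be $1$-mirrored.
Thus two wildcards at distance at most $3$ are consecutive, and $B_s = n_{s-1}$ for $s \in \{1,2,3\}$.
By (\ref{eq:pairs}),
\begin{align*}
  n = 1 + n_0 + n_1 + n_2 + n_+ & \geq 2B_1 + 2B_2 + B_3 - r_1 \\
  & \geq 5E - 27 - 3r_1 - 2r_2 - r_3.
\end{align*}
Substituting $E = 3n-N$ completes the proof.
\end{proof}

We now turn to arbitrary templates.
For $\rho \in [0,1]$, let
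\[
  g_2(\rho) = \frac{1-\rho}{2}, \qquad
  g_q(\rho) = (1-\rho)^2 - \frac{(1-\rho)^3}{q} \quad (q \geq 3).
\]
Each $g_q$ is non-increasing on $[0,1]$, with $g_q(0) > 0 = g_q(1)$.
Let $\rho_q$ be its unique fixed point.
Then $\rho_2 = 1/3$.
Since $(3-\sqrt5)/2$ is the fixed point of $(1-\rho)^2$, we have $\rho_q < (3-\sqrt5)/2$ for all $q$.

For a subword $B$ of a template, let $p_B$ be the empirical distribution of its symbols on $\Sigma \cup \{*\}$.
The next theorem bounds the density of wildcards when these distributions vary little.

\begin{theorem}\label{thm:regular}
Let $k \geq 2$ and $d, m \geq 1$ be integers, and let $t$ be an isometric template of length $N = k^3 d$.
Put $p = p_t$.
Split $t$ into $k^3$ blocks of length $d$, and let $\delta$ be the average of $\|p_B - p\|_1$ over the blocks $B$.
Then
\[ p(*) \leq \rho_q + \frac{4}{k} + m^2\left(\delta + \frac{2}{k}\right) + \frac{1}{m}. \]
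\end{theorem}
\begin{proof}
Write $\rho = p(*)$, $D = kd$, and $L = k^2 d$.
Split $[N]$ into $k$ segments of length $L$.
Let $M$ consist of the first $L-D$ positions of each of the first $k-1$ segments.
Then $|M| = (1-1/k)^2 N$, so $2(N - |M|) \leq 4N/k$.
Choose $U_1, \dots, U_{k-1}$ independently and uniformly from $\{0, \dots, D-1\}$.
For $i \in M$ in the $b$-th segment, set
\[ \sigma(i) = i + L + U_b. \]
This position lies in the next segment, so $\sigma$ is strictly increasing.

For $i \in M$, let $\pi_i$ be the distribution of $t_{\sigma(i)}$.
It is the empirical distribution of the window of length $D$ starting at $i+L$.
Such a window consists of whole blocks and at most $d$ other positions.
Hence $\|\pi_i - p\|_1$ is at most $2/k$ plus $1/k$ times the sum of $\|p_B - p\|_1$ over these blocks.
Each block lies in at most $D$ windows, so
\begin{equation}
  \theta := \frac{1}{N} \sum_{i \in M} \|\pi_i - p\|_1 \leq \delta + \frac{2}{k}. \label{eq:theta}
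\end{equation}

We claim that the symbols along an orbit of $\sigma$ are nearly independent.
Choose $i_0 \in [N]$ uniformly and independently of $\sigma$, and let $i_{h+1} = \sigma(i_h)$ as long as $i_h \in M$.
For $f \colon (\Sigma \cup \{*\})^{h+1} \to [0,1]$, let $P_h(f)$ be the expectation of $f(t_{i_0}, \dots, t_{i_h})$, where the value is taken to be $0$ if $i_h$ is undefined.
The claim is
\begin{equation}
  P_h(f) \leq \mathbb{E}_{p^{\otimes (h+1)}}[f] + h\theta. \label{eq:indep}
\end{equation}
For $h = 0$, this holds with equality.
Let $h \geq 1$, and condition on $i_0, \dots, i_{h-1}$ with $i_{h-1} \in M$.
The offset of the segment containing $i_{h-1}$ has not been used yet, so $t_{i_h}$ has distribution $\pi_{i_{h-1}}$.
Replacing this distribution by $p$ changes the conditional expectation by at most $\|\pi_{i_{h-1}} - p\|_1$.
Since $\sigma$ is injective, $\Pr[i_{h-1} = i] \leq 1/N$ for every $i$.
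Therefore $P_h(f) \leq P_{h-1}(\bar f) + \theta$, where $\bar f$ is $f$ with its last argument averaged according to $p$.
This proves (\ref{eq:indep}) by induction.

Let $\beta_r$ be the probability under $p^{\otimes(r+2)}$ of the set of bad words $a *^r b$.
By (\ref{eq:indep}), the expected number of bad links with $r$ wildcards is at most $(\beta_r + (r+1)\theta)N$.
Distinct links have no wildcard in common, so at most $N/m$ links have $m$ or more wildcards.
Taking expectations in Lemma~\ref{lem:links}, we obtain
\begin{equation}
  \rho \leq \sum_{r \geq 0} \beta_r + \frac{4}{k} + m^2 \theta + \frac{1}{m}. \label{eq:average}
\end{equation}

It remains to bound the sum.
We may assume $\rho < 1$, since otherwise it is $0 = g_q(1)$.
For $q \geq 3$, put $\eta = \sum_{a \in \Sigma} p(a)^2$.
By the Cauchy--Schwarz inequality, $\eta \geq (1-\rho)^2/q$.
Thus
\[ \sum_{r \geq 0} \beta_r = \big((1-\rho)^2 - \eta\big) + \rho\eta = (1-\rho)^2 - (1-\rho)\eta \leq g_q(\rho). \]
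For $\Sigma = \{0,1\}$, put $\Delta = p(0) - p(1)$.
Then
\[ \sum_{r \geq 0} \beta_r = \sum_{r \geq 0} \rho^r \cdot \frac{(1-\rho)^2 - (-1)^r \Delta^2}{2} = \frac{1-\rho}{2} - \frac{\Delta^2}{2(1+\rho)} \leq g_2(\rho). \]
If $\rho \leq \rho_q$, there is nothing to prove.
Otherwise $g_q(\rho) \leq \rho_q$, and the theorem follows from (\ref{eq:theta}) and (\ref{eq:average}).
\end{proof}

Every long template has a scale at which $\delta$ is small on average.
This gives the asymptotic bound.

\begin{corollary}\label{cor:upper}
For every $q \geq 2$, it holds that $R_q \leq \rho_q < (3-\sqrt5)/2$.
In particular, $R_2 \leq 1/3$.
\end{corollary}
\begin{proof}
Fix $k \geq 2$ and $m, J \geq 1$, and put $K = k^3$.
Let $t$ be an isometric template of length $K^J$ with the largest number of wildcards.
For $0 \leq j \leq J$, split $t$ into blocks of length $K^j$, and let $e_j \in [0,1]$ be the average of $\|p_B\|_2^2$ over these blocks.
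For $j < J$, let $I(B)$ be the block of length $K^{j+1}$ containing $B$.
The distribution of $I(B)$ is the mean of the distributions of its $K$ sub-blocks.
Hence $e_j - e_{j+1}$ is the average of $\|p_B - p_{I(B)}\|_2^2$.

For some $j < J$, this difference is at most $1/J$.
For this $j$, the Cauchy--Schwarz inequality shows that the average of $\|p_B - p_{I(B)}\|_1$ is at most $\sqrt{(q+1)/J}$.
Apply Theorem~\ref{thm:regular} with $d = K^j$ to each block of length $K^{j+1}$, and average over these blocks.
By (\ref{eq:inf}),
\[ R_q \leq p_t(*) \leq \rho_q + \frac{4}{k} + m^2\left(\sqrt{\frac{q+1}{J}} + \frac{2}{k}\right) + \frac{1}{m}. \]
Let $J$, $k$, and $m$ tend to infinity in this order.
\end{proof}

\section{Rate Lower Bound}

The proof of Theorem~\ref{thm:plain} suggests where to put the wildcards.
To approach equality, gaps of lengths $0$, $1$, and $2$ should be equally frequent, and short gaps should alternate with gaps of length $3$.
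We repeat the gap lengths $0, 3, 1, 3, 2$, which gives the set
\[ W = \{ i \in \Z : i \bmod 14 \in \{0,1,5,7,11\} \}. \]
Every integer is a difference of two elements of $W$.
Indeed, $W$ has period $14$, and $1, \dots, 7$ are equal to
\[ 1-0, \quad 7-5, \quad 14-11, \quad 5-1, \quad 5-0, \quad 7-1, \quad 7-0. \]

An \emph{alignment} of $x, y \in \Sigma^N$ is a lattice path from $(0,0)$ to $(N,N)$ with horizontal steps $(1,0)$, vertical steps $(0,1)$, and diagonal steps $(1,1)$.
Horizontal and vertical steps cost $1$.
A diagonal step ending at $(i,j)$ costs $1$ if $x_i \neq y_j$, and $0$ otherwise.
The edit distance is the least cost of an alignment.

An \emph{excursion over $(a,b]$} is a path from $(a,a)$ to $(b,b)$ that has at least two steps and no other point of the form $(i,i)$.
Every alignment is a concatenation of excursions and steps $(i-1,i-1) \to (i,i)$.
Define the \emph{weight} of a step as follows.
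Horizontal and vertical steps have weight $1$.
A diagonal step ending at $(i,j)$ has weight $1$ if $i, j \notin W$, and $0$ otherwise.
Thus the weight is the cost that remains when all fixed letters are distinct and wildcards match everything.

\begin{lemma}\label{lem:excursion}
Every excursion over $(a,b]$ has weight at least $|W \cap (a,b]|$.
\end{lemma}
\begin{proof}
By symmetry, we may assume that all interior points $(i,j)$ have positive \emph{offset} $j-i$.
The first step then ends at $(a,a+1)$, and the last step starts at $(b-1,b)$.
We show that the part between these two points weighs at least as much as the straight path of offset $1$.

Choose integers $z_1, z_2, \dots$ with $z_1 = 0$ and
\[ z_s \in W, \qquad z_s + s \in W, \qquad z_s - 14 \leq z_{s+1} \leq z_s - 1. \]
This is possible because every $s$ is a difference of elements of $W$, and the range allowed for $z_{s+1}$ meets every residue class modulo $14$.
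Let $h \colon \Z \to \Z$ satisfy $h(i) - h(i-1) = -1$ for $i \in W$ and $h(i) - h(i-1) = 1$ for $i \notin W$.
For a point $(i,j)$ with offset $s \geq 1$, define
\[ \Psi(i,j) = \frac{h(i) + h(j)}{2} + \left\lfloor \frac{i - z_s}{14} \right\rfloor - \frac{s}{2}. \]
We check that a step between points of positive offset increases $\Psi$ by at most its weight.

Consider a diagonal step ending at $(i,j)$ with offset $s$.
The first term of $\Psi$ changes by $1$, $0$, or $-1$ according to whether none, one, or both of $i, j$ lie in $W$.
The second term increases by $1$ if $i \equiv z_s \pmod{14}$, and is otherwise unchanged.
It can therefore increase only when $i, j \in W$, and the claim holds for this step.

Consider a vertical step from offset $s$ to offset $s+1$.
The first term increases by at most $1/2$.
The second increases by at most $1$, since $z_{s+1} \geq z_s - 14$.
The third decreases by $1/2$.
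The total increase is at most $1$.

Consider a horizontal step from $(i-1,j)$ with offset $s+1$ to $(i,j)$ with offset $s$.
The first term increases by at most $1/2$.
The second does not increase, since $i - z_s \leq (i-1) - z_{s+1}$.
The third increases by $1/2$.
Again the total increase is at most $1$.

For diagonal steps of offset $1$, the increase equals the weight, because $i, i+1 \in W$ holds exactly when $i \equiv 0 \pmod{14}$.
Hence the excursion has weight at least
\[ 2 + \Psi(b-1,b) - \Psi(a,a+1) = 2 + |\{ i : a < i < b,\ i \notin W,\ i+1 \notin W \}|. \]

Let $m = |W \cap (a,b]|$.
We may assume $m \geq 3$.
Gaps of lengths $0, 3, 1, 3, 2$ contain $0, 2, 0, 2, 1$ pairs of adjacent positions, respectively.
Subtracting $1$ from each term gives the periodic sequence $-1, 1, -1, 1, 0$, whose nonzero terms alternate in sign.
So any $m-1$ consecutive gaps contain at least $m-2$ such pairs, and the weight is at least $m$.
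\end{proof}

Over a fixed alphabet, the letters cannot all be distinct.
A word $u$ is \emph{$\varepsilon$-locally self-matching} if the following holds for every interval of $\ell$ positions.
Whenever $i_1 < \dots < i_r$ and $j_1 < \dots < j_r$ lie in the interval and satisfy $i_h \neq j_h$ and $u_{i_h} = u_{j_h}$ for all $h$, we have $r \leq \varepsilon \ell$.

\begin{lemma}[{\cite[Section~1.2]{BDG26}}]\label{lem:self}
Let $\varepsilon \in (0,1/2]$ and $q \geq \mathrm{e}^2 \varepsilon^{-2} (1 + 4\varepsilon^{1/4})$.
Then $\varepsilon$-locally self-matching words of every length exist over $q$ letters.
\end{lemma}

We pay for the repeated letters by giving up a few wildcards.

\begin{theorem}\label{thm:lower}
Let $k \geq 1$ be an integer, let $\varepsilon = 1/(14k)$, and let $q \geq \mathrm{e}^2 \varepsilon^{-2} (1 + 4\varepsilon^{1/4})$.
For every multiple $N$ of $14k$, there is a plain isometric template of length $N$ with $(5/14 - \varepsilon)N$ wildcards.
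\end{theorem}
\begin{proof}
Take an $\varepsilon$-locally self-matching word $u \in \Sigma^N$.
Set $t_i = *$ if $i \in W$ and $14k$ does not divide $i$, and set $t_i = u_i$ otherwise.
The multiples of $14k$ belong to $W$, so $t$ has the stated number of wildcards.
Since $7\varepsilon < 1$, no letter of $u$ repeats within distance $6$.
Thus $t$ is plain.

Let $x, y$ be fillings of $t$, and consider an excursion over $(a,b]$ in an alignment of them.
Put $\ell = b-a$.
A step of weight $1$ has cost $1$, unless it is a diagonal step ending at a point $(i,j)$ with $i, j \notin W$ and $u_i = u_j$.
These exceptional steps have $i \neq j$, lie in $(a,b]$, and increase in both coordinates.
So there are at most $\lfloor \varepsilon\ell \rfloor$ of them.
By Lemma~\ref{lem:excursion}, the excursion costs at least
\[ |W \cap (a,b]| - \lfloor \varepsilon\ell \rfloor. \]
The interval $(a,b]$ contains at least $\lfloor \varepsilon\ell \rfloor$ multiples of $14k$.
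Hence the cost is at least the number of wildcards in $(a,b]$, and so at least the number of $i \in (a,b]$ with $x_i \neq y_i$.

Each remaining step $(i-1,i-1) \to (i,i)$ costs $1$ exactly when $x_i \neq y_i$.
Summing over the alignment gives $\edis(x,y) \geq \hdis(x,y)$, as required.
\end{proof}

Let $R_q^{\mathrm{plain}}$ be defined as in (\ref{eq:inf}), using only plain templates.
The limit exists because subwords of plain templates are plain.
Taking the largest $k$ allowed in Theorem~\ref{thm:lower} gives $\varepsilon = (\mathrm{e} + o(1))/\sqrt{q}$.
Together with Theorem~\ref{thm:plain}, this yields the following.

\begin{corollary}\label{cor:lower}
As $q \to \infty$,
\[ R_q \geq R_q^{\mathrm{plain}} \geq \frac{5}{14} - \frac{\mathrm{e} + o(1)}{\sqrt{q}}, \qquad \text{and} \qquad R_q^{\mathrm{plain}} \to \frac{5}{14}. \]
\end{corollary}

\section{Comparison}

Table~\ref{tb:upper} lists upper bounds on $R_q$, rounded up.
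The earlier bound is $3/7$ for $q = 2$~\cite{Bha25} and $1/2 - 1/(16q)$ for $q \geq 3$~\cite{BDG26}.
Corollary~\ref{cor:upper} is smaller for every $q$.
Since $\rho_2$, $\rho_3$, and $\rho_4$ are below $5/14$, alphabets with at most four letters have a strictly smaller optimal rate than all sufficiently large ones.

\begin{table}[ht]
  \caption{Upper Bounds on the Rate}\label{tb:upper}
  \medskip \centering
  \begin{tabular}{c|cc}
    $q$ & Bound of~\cite{Bha25,BDG26} & Corollary~\ref{cor:upper} \\ \hline
    2 & 0.4286 & 0.3334 \\
    3 & 0.4792 & 0.3399 \\
    4 & 0.4844 & 0.3520 \\
    8 & 0.4922 & 0.3680 \\
    16 & 0.4961 & 0.3752 \\
    256 & 0.4998 & 0.3816 \\
    $\to \infty$ & 0.5000 & 0.3820
  \end{tabular}
\end{table}

Table~\ref{tb:lower} lists rates given by Theorem~\ref{thm:lower}, rounded down.
All of them exceed $1/3$, the limit of the rates constructed in~\cite{BDG26}.
We have not tried to minimize the alphabet size, and the theorem gives nothing for small alphabets.

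\begin{table}[ht]
  \caption{Lower Bounds on the Rate}\label{tb:lower}
  \medskip \centering
  \begin{tabular}{cc|c}
    $k$ & Sufficient $q$ & Theorem~\ref{thm:lower} \\ \hline
    4 & $6 \times 10^4$ & 0.3392 \\
    10 & $3.2 \times 10^5$ & 0.3500 \\
    100 & $2.4 \times 10^7$ & 0.3564 \\
    $\to \infty$ & $\to \infty$ & 0.3571
  \end{tabular}
\end{table}

\section{Conclusions}

Over large alphabets, isometric embeddings of the Hamming metric into the edit metric can exceed rate $1/3$, but they cannot reach $(3-\sqrt5)/2$.
For plain templates, the optimal rate tends to $5/14$.
It remains open whether the same holds for all templates.
By Theorem~\ref{thm:plain}, any better construction must have a linear number of wildcards that are $s$-mirrored for some $s \leq 3$.
The binary rate, now known to be at most $1/3$, also remains open.
The alignments in Theorem~\ref{thm:regular} choose their offsets without looking at the template, and adaptive choices may give better bounds in both cases.

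\end{document}
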